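\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section} \numberwithin{table}{section}

\newcommand{\Bc}{\mathcal{B}_{\aleph_0}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Small bases which admit countably many expansions]{A classification of the small bases which admit countably many expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A63, 37B10}
\keywords{Beta-expansion, non-integer base}

\begin{abstract}
Let $\Bc$ be the set of bases $q\in(1,2)$ in which some real number has exactly $\aleph_0$ expansions $\sum_{i\geq1}\epsilon_iq^{-i}$ with digits $\epsilon_i\in\{0,1\}$. Baker found the second smallest element of $\Bc$, and Zou, Wang, Lu and Baker found the third and the fourth. In this paper we find every element of $\Bc$ up to $q_f\approx1.75488$, the real root of $x^3=2x^2-x+1$. These bases make up six explicit infinite sequences together with eight further numbers. As a consequence, the possible cardinalities of the set of expansions of a point are determined for every base $q\leq q_f$.
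\end{abstract}

\maketitle

\section{Introduction}

Fix $q\in(1,2)$ and put $I_q=[0,\frac1{q-1}]$. A sequence $(\epsilon_i)_{i=1}^\infty\in\{0,1\}^{\mathbb N}$ is a \textit{$q$-expansion} of $x$ if
\[
x=\sum_{i=1}^{\infty}\frac{\epsilon_i}{q^i},
\]
in which case we write $x=(\epsilon_1\epsilon_2\ldots)_q$. The study of these expansions goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. The set $\Sigma_q(x)$ of all $q$-expansions of $x$ is nonempty exactly when $x\in I_q$.

Let $G=\frac{1+\sqrt5}2$. If $q<G$ then every interior point of $I_q$ has a continuum of expansions \cite{EJK}, and for any $q\in(1,2)$ almost every point does \cite{SidAMM}. Smaller cardinalities are recorded by the sets
\[
\mathcal B_k=\{q\in(1,2):\card\Sigma_q(x)=k\text{ for some }x\in I_q\},\qquad k=2,3,\ldots,\aleph_0.
\]
The next theorem collects the known facts about small bases on which we rely.

\begin{thm}\label{known}
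Let $q_\omega\approx1.68042$, $q_2\approx1.71064$ and $q_f\approx1.75488$ be the roots in $(G,2)$ of $x^5=x^4+x^3+x-1$, $x^4=2x^2+x+1$ and $x^3=2x^2-x+1$ respectively.
\begin{itemize}
\item The set $\Bc\cap(1,q_\omega]$ has four elements: $G$, the root $q_{\aleph_0}\approx1.64541$ of $x^6=x^4+x^3+2x^2+x+1$, the root $s_1\approx1.65462$ of $x^6=2x^4+x^3+1$, and $q_\omega$ \cite{EHJ,Baker,ZWLB}.
\item $\mathcal B_2\cap(1,q_f)=\{q_2\}$, and $\mathcal B_k\cap(1,q_f)=\emptyset$ for finite $k\geq3$ \cite{Sid,BakerSid}.
\item $q_2\notin\Bc$ \cite{ZouKong} and $q_f\in\Bc$ \cite{BakerSid}.
\end{itemize}
\end{thm}

That $q_{\aleph_0}$ is the second element of $\Bc$ is the main theorem of Baker \cite{Baker}. The third and fourth elements were identified by Zou, Wang, Lu and Baker \cite{ZWLB}. Between $q_\omega$ and $q_f$ the set $\Bc$ is known to be infinite \cite{Sid} and discrete \cite{Baker,ZouKong}, but to our knowledge it has not been determined. We determine it here. Put
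\[
f(x)=x^4-2x^2-x-1,\qquad g(x)=1+x^2+x^3-x^4,
\]
so that $f(q_2)=0$ and $g(q_f)=0$.

\begin{thm}\label{main}
Each equation below has exactly one root in $(G,q_f)$, which we name as indicated:
\[
\begin{array}{lll}
\alpha_n: & x^ng(x)=x^2+1, & n\geq3,\\[2pt]
\beta_n: & x^{2n}(x+1)g(x)=1, & n\geq1,\\[2pt]
\gamma_n: & x^{2n}g(x)=x-1, & n\geq2,\\[2pt]
\delta_n: & (x^{2n+2}+1)(x+1)g(x)=x^3,\quad & n\geq1,\\[2pt]
\lambda_n: & (-x)^nf(x)=-1, & n\geq2,\\[2pt]
\nu_n: & ((-x)^{n+2}+1)f(x)=-x^2, & n\geq2,
\end{array}
\]
\[
\begin{array}{ll}
s_1\approx1.65462: & x^6=2x^4+x^3+1,\\[2pt]
s_2\approx1.68929: & x^6=2x^4+2x^3-x-1,\\[2pt]
s_3\approx1.70490: & x^5=x^4+x^3+1,\\[2pt]
s_4\approx1.73931: & x^9=2x^7+x^6+x^5+x^2+x+1,\\[2pt]
s_5\approx1.74601: & x^8=2x^6+2x^5-x-1,\\[2pt]
s_6\approx1.74746: & x^8=2x^6+2x^5-x^3+x+1.
\end{array}
\]
The set $\Bc\cap(1,q_f]$ consists precisely of these roots, $G$ and $q_f$.
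\end{thm}

Some of these bases have appeared before. We have $\alpha_3=q_{\aleph_0}$ and $\lambda_2=q_\omega$. Baker observed that $\alpha_n\in\Bc$ for all $n\geq3$ \cite[Section 4.2]{Baker}. The $\nu_n$ with $n$ odd belong to the sequence constructed by Sidorov in \cite[Proposition 2.11]{Sid}. The numbers $\nu_2$, $s_2$ and $s_3$ occur in the tables of \cite{ZWLB}, as solutions of return equations lying beyond the range treated there. The main point of Theorem \ref{main} is that the list is complete.

An uncountable set $\Sigma_q(x)$ has cardinality $2^{\aleph_0}$ \cite[Theorem 4.1]{Baker}, so Theorems \ref{known} and \ref{main} have the following consequence.

\begin{cor}
Let $q\in(G,q_f)$. The set $\{\card\Sigma_q(x):x\in I_q\}$ equals $\{1,\aleph_0,2^{\aleph_0}\}$ if $q$ is one of the roots in Theorem \ref{main}, equals $\{1,2,2^{\aleph_0}\}$ if $q=q_2$, and equals $\{1,2^{\aleph_0}\}$ otherwise.
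\end{cor}

In base $q_f$ itself all of the cardinalities $1,2,\ldots,\aleph_0,2^{\aleph_0}$ occur \cite{BakerSid}.

The proof runs as follows. As in \cite{Baker}, we look for a point which branches infinitely often, with one of the two branches giving a unique expansion each time. We encode the passage from one such branching to the next by a directed graph $\Gamma_q$, so that $q\in\Bc$ if and only if $\Gamma_q$ has an infinite path. This is a variant of the criterion in \cite[Section 3]{ZWLB}. The new step is Proposition \ref{loop prop}, which says that if $\Gamma_q$ has an infinite path then it has a loop, that is, an edge from a vertex to itself. A loop imposes a single equation on $q$, and these equations can be listed. Longer paths lead to infinite families of candidate bases. We treat all but finitely many of them uniformly, and the rest in one table.

Section \ref{prelim} contains the construction of $\Gamma_q$, and Section \ref{proof} the proof of Theorem \ref{main}. In Section \ref{general} we draw two further consequences, and Section \ref{questions} lists some open questions.

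\section{Preliminaries}\label{prelim}

Let $T_0(x)=qx$ and $T_1(x)=qx-1$. A point $x\in I_q$ has an expansion beginning with the digit $i$ if and only if $T_i(x)\in I_q$, and the possible continuations are then the expansions of $T_i(x)$. Both digits are available exactly when $x$ lies in the \textit{switch region} $S_q=[\frac1q,\frac1{q(q-1)}]$. The reflection $x\mapsto\frac1{q-1}-x$ preserves $S_q$ and interchanges the two digits.

We say that $x$ is \textit{forced to} $x'$ if $x'$ is reached from $x$ by finitely many (possibly zero) applications of $T_0$ and $T_1$, staying in $I_q$, with no point before $x'$ lying in $S_q$. The expansions of $x$ are then those of $x'$ preceded by a fixed word.

Let $U_q$ be the set of points with a unique $q$-expansion. The following description comes from Glendinning and Sidorov \cite{GlenSid}; see \cite[Lemma 2.2]{Baker}.

\begin{lemma}\label{unique}
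If $q\in(G,q_f]$, then $U_q$ consists of $0$, $\frac1{q-1}$ and the points $(0^k(10)^\infty)_q$ and $(1^k(10)^\infty)_q$ with $k\geq0$.
\end{lemma}

A \textit{branching point} of $x$ is a point of $S_q$ obtained from $x$ by finitely many applications of $T_0$ and $T_1$. Following \cite{Baker}, we call $x$ \textit{$q$ null infinite} if $\Sigma_q(x)$ is infinite and, for each branching point $y$ of $x$, one of $\Sigma_q(T_0(y))$ and $\Sigma_q(T_1(y))$ is finite.

\begin{prop}[{\cite[Proposition 2.7]{Baker}}]\label{null}
If $q\in\Bc$, then $I_q$ contains a $q$ null infinite point.
\end{prop}

In view of Theorem \ref{known}, the bases left to decide are those in
\[
\Lambda=(q_\omega,q_f)\setminus\{q_2\}.
\]

\subsection{Notation and elementary estimates}
Let $\Nb=\{1,2,\ldots\}\cup\{\infty\}$. For $q\in[G,q_f]$ we set
\begin{gather*}
t=1/q,\qquad \sigma=q^2-q-1,\qquad \kappa=(q^2-1)\sigma,\qquad h=q^3(q-1-\kappa),\\
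\theta=g(q)=1-q^2\sigma=1-\sigma-\kappa,\qquad \mu=(q^2-1)\theta.
\end{gather*}
With the convention $t^\infty=0$, we put
\[
A_k=1-t^k,\qquad B_k=\sigma+t^k,\qquad V=\{A_k,B_k:k\in\Nb\}.
\]
For $2\leq j\leq\infty$ let
\begin{equation}\label{u}
u_j=q^2(A_j-B_1)=q^2(A_1-B_j)=1-\kappa-t^{j-2}=\sigma+\theta-t^{j-2}.
\end{equation}
Expanding gives
\begin{equation}\label{u234}
u_2=-\kappa,\qquad u_3=-(1-t)f(q),\qquad u_4=(1-t^2)\theta=t^2\mu,
\end{equation}
and
\begin{equation}\label{uAB}
u_j-B_k=\theta-t^{j-2}-t^k,\qquad u_j-A_k=t^k-t^{j-2}-\kappa.
\end{equation}

\begin{lemma}\label{mono}
Let $W$ be one of the functions $A_k$, $B_k$ of $q\in[G,q_f]$. Then $W$ is nondecreasing, while $h$, $W-q\kappa$ and $u_j\pm t^nW$ \textup{(}$3\leq j\leq\infty$, $n\geq0$\textup{)} are strictly decreasing.
\end{lemma}

\begin{proof}
On this interval $\kappa'=4q^3-3q^2-4q+1>3.6$, and $nt^{n+1}<\frac12$ for all $n\geq0$. Hence $u_j'<-3.1$, $(q\kappa)'>3.6$ and $0\leq W'\leq2q-1<2.6$. Since $0\leq\sigma\leq t^2$ and $t+t^2\leq1$, we have $0\leq W\leq1$. Therefore $(t^nW)'=t^nW'-nt^{n+1}W$ has modulus less than $2.6$. Finally,
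\[
h'=q^2\big(3(q-1-\kappa)-q(\kappa'-1)\big)<q^2\big(3(q-1)-2.6q\big)<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{order}
Let $q\in\Lambda$. Then $0<\theta<t$, $\kappa>\frac14>t^3$ and $q\kappa>\max\{A_1,B_3\}$. If $q<q_2$, then $\theta>t^2$, $\kappa<t$ and
\[
\sigma<\cdots<B_5<B_4<B_3<A_1<B_2<A_2<B_1<A_3<A_4<A_5<\cdots<1.
\]
If $q>q_2$, then
\[
\sigma<\cdots<B_5<B_4<A_1<B_3<B_2<A_2<A_3<B_1<A_4<A_5<\cdots<1.
\]
\end{lemma}

\begin{proof}
At $q_\omega$ we have $\theta=t$, $\kappa\approx0.262$, $t^3\approx0.211$, $q\kappa\approx0.439$, $A_1\approx0.405$ and $B_3\approx0.354$. At $q_2$ we have $\theta\approx0.369$, $t^2\approx0.342$, $\kappa\approx0.415$ and $t\approx0.5846$. The inequalities for $\theta$ and $\kappa$ now follow from Lemma \ref{mono} and \eqref{uAB}.

By \eqref{u234}, $u_2<0<u_4$ and $u_3$ has the sign of $q_2-q$. Also $A_2-B_2=t^2(q-1)(2+2q-q^3)>0$. Together with \eqref{u} this gives the two orderings.
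\end{proof}

\subsection{Branching argument}
Let $q\in\Lambda$. We use the coordinate
\[
p(u)=\frac{1+tu}{q^2-1}.
\]
Then $p(0)=((01)^\infty)_q$, $p(1+\sigma)=((10)^\infty)_q$ and $p([\sigma,1])=S_q$. The reflection of $p(u)$ is $p(\bar u)$, where $\bar u=1+\sigma-u$. Note that $\bar A_k=B_k$.

\subsubsection{The first entry into the switch region}
For $0<v\leq1$ let $\rho(v)=q^{2l}v$, where $l\geq0$ is the least integer with $q^{2l}v\geq\sigma$. For $1<v<1+\sigma$ let $\rho(v)=\rho(\bar v)$. Since $q^2\sigma=1-\theta<1$, the map $\rho$ takes values in $[\sigma,1]$. For $0<v\leq1$ and $w\in[\sigma,1]$ we have
\begin{equation}\label{rule}
\rho(v)=w\iff v=w,\ \text{ or }\ q^{2l}v=w<1-\theta\text{ for some }l\geq1.
\end{equation}
When $w\in V$, the inequality in \eqref{rule} is tested by
\begin{equation}\label{test}
A_k<1-\theta\iff\theta<t^k,\qquad B_k<1-\theta\iff t^k<\kappa.
\end{equation}
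By Lemma \ref{order} it always holds for $A_1$, and for $B_k$ with $k\geq3$.

Define
\[
v_j=u_j\quad(4\leq j\leq\infty),\qquad
v_3=\begin{cases}u_3&\text{if }q<q_2,\\-qu_3&\text{if }q>q_2,\end{cases}\qquad
v_2=q\kappa,\qquad v_1=q^2v_3.
\]

\begin{lemma}\label{forced}
Let $q\in\Lambda$.
\begin{enumerate}
\item If $0<v<1+\sigma$, then $p(v)$ is forced to $p(\rho(v))$ or to its reflection.
\item Let $u\in[\sigma,1]$. Then $T_0(p(u))\in U_q$ if and only if $u=A_k$ for some $k\in\Nb$, and $T_1(p(u))\in U_q$ if and only if $u=B_k$ for some $k\in\Nb$.
\item For $j\in\Nb$ we have $0<v_j<1+\sigma$, and each of $T_1(p(A_j))$ and $T_0(p(B_j))$ is forced to $p(v_j)$ or to its reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $0<v<\sigma$, then $p(v)$ lies to the left of $S_q$, and $T_0(p(v))>p(1+\sigma)$ lies to the right of $S_q$. So $p(v)$ is forced to $T_1(T_0(p(v)))=p(q^2v)$. Iterating proves the claim for $v\leq1$, and reflection proves it for $v>1$.

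(2) We have $T_1(p(u))=(u-\sigma)/(q^2-1)$, with $0\leq u-\sigma<1$. By Lemma \ref{unique}, the points of $U_q$ below $1/(q^2-1)$ are the numbers $t^k/(q^2-1)$ with $k\in\Nb$. This proves the statement about $T_1$, and the other follows by reflection.

(3) By reflection it is enough to treat $T_1(p(A_j))$. Write $B_0=1+\sigma$ and choose $m\geq1$ with $B_m<A_j<B_{m-1}$, that is, $t^m<A_j-\sigma<t^{m-1}$. Then $T_1(p(A_j))$ is forced, by $m$ applications of $T_0$, to $p(v)$, where
\[
v=q^{m+1}(A_j-B_m)>0,\qquad \bar v=q^{m+1}(B_{m-1}-A_j)>0.
\]
We read off $m$ from Lemma \ref{order} and apply \eqref{u}.
\begin{itemize}
\item If $j\geq4$, or if $j=3$ and $q<q_2$, then $m=1$ and $v=u_j$.
\item If $j=2$, or if $j=3$ and $q>q_2$, then $m=2$ and $\bar v=-qu_j$.
\item If $j=1$ and $q<q_2$, then $m=3$ and $v=q^2u_3$.
\item If $j=1$ and $q>q_2$, then $m=4$ and $\bar v=-q^3u_3$.
\end{itemize}
In each case $v_j\in\{v,\bar v\}$.
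\end{proof}

We record some relations for later use. First, $q^2\bar v_2=h$. If $q<q_2$, then $v_3=\sigma+\theta-t<\sigma$. If $q>q_2$, then \eqref{u} and \eqref{u234} give $v_3=A_1-qu_4$ and
\begin{equation}\label{v1}
\bar v_1=q^3u_4=q\mu,\qquad v_1=B_2+(q^3-q)(t^3-\theta)\qquad(q>q_2).
\end{equation}
Since $B_4=A_1-t^2u_4$, it follows that
\begin{equation}\label{v3}
v_3<B_4\quad\text{for all }q\in\Lambda.
\end{equation}

\subsubsection{Construction of the graph $\Gamma_q$}
The graph $\Gamma_q$ has vertex set $\Nb$, and it has an edge $j\to k$ when $\rho(v_j)\in\{A_k,B_k\}$. Using $\bar v_j$ in place of $v_j$ gives the same edges. By Lemma \ref{order} at most one edge leaves each vertex. We call a vertex \textit{dead} if no infinite path starts there. In particular, $j$ is dead if $\rho(v_j)\notin V$.

\begin{prop}\label{criterion}
Let $q\in\Lambda$. Then $q\in\Bc$ if and only if $\Gamma_q$ has an infinite path $j_1\to j_2\to\cdots$, where vertices may repeat.
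\end{prop}

\begin{proof}
Let $q\in\Bc$, and let $x$ be a $q$ null infinite point given by Proposition \ref{null}. By Theorem \ref{known}, a point with finitely many $q$-expansions lies in $U_q$. Hence, by Lemma \ref{forced}(2), every branching point of $x$ lies in $p(V)$. There is at least one, say $p(A_j)$ or $p(B_j)$. By parts (1) and (3) of that lemma, $p(\rho(v_j))$ or its reflection is also a branching point of $x$. So $j\to k$ for some $k$, and one of $p(A_k)$, $p(B_k)$ is a branching point of $x$. Repeating this produces an infinite path.

Conversely, let $j_1\to j_2\to\cdots$ be an infinite path. At either of the points $p(A_{j_i})$, $p(B_{j_i})$, one digit leads into $U_q$, while after the other digit we are forced to $p(A_{j_{i+1}})$ or $p(B_{j_{i+1}})$. Thus $p(A_{j_1})$ has, for each $i\geq1$, exactly one expansion which enters $U_q$ at the $i$th branching, and it has exactly one further expansion. So it has $\aleph_0$ expansions.
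\end{proof}

For a loop, the second half of this proof is the ladder construction of \cite[Section 2]{Sid}.

\section{Proof of Theorem \ref{main}}\label{proof}

We first show that only loops matter. We then show that a loop forces $q$ to be on our list, and finally that every base on the list belongs to $\Bc$.

\subsection{Reduction to loops}

\begin{prop}\label{loop prop}
Let $q\in\Lambda$. If $\Gamma_q$ has an infinite path, then it has a loop.
\end{prop}

Divide the vertices into $X=\{1,3,4\}$ and $Y=\Nb\setminus X$. We begin with the edges that start in $Y$.

\begin{lemma}\label{edges}
Let $q\in\Lambda$ and $j\to k$. If $j\geq5$, then one of the following holds:
\begin{enumerate}
\item[(a)] $\theta=t^{j-2}+t^k$;
\item[(b)] $k\leq2$ and $\kappa=t^k-t^{j-2}$;
\item[(c)] $\theta<t^{j-2}$, and the number $q^2u_j=A_{j-4}+\mu$ equals either $A_k$ with $k=j-3$, or $B_k$ with $(j,k)\in\{(5,2),(5,3),(6,1),(7,1)\}$.
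\end{enumerate}
If $j=2$, then one of the following holds:
\begin{enumerate}
\item[(d)] $q\kappa=B_k$ with $k\leq2$, or $q\kappa=A_k$ with $k\geq2$;
\item[(e)] $k\in\{2,3\}$ and $h\in\{A_k,B_k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\geq5$. If $\theta\geq t^{j-2}$, then $u_j\in[\sigma,1]$, so $\rho(v_j)=u_j$. Now \eqref{uAB} gives (a) or (b), where $k\leq2$ in (b) because $\kappa>t^3$.

If $\theta<t^{j-2}$, then $j$ is finite, $q>q_2$ and $u_j<\sigma$. We have
\[
q^2u_j=1-\theta+q^2\theta-t^{j-4}=A_{j-4}+\mu,\qquad 0<\mu<t^{j-4}-t^{j-2}.
\]
Hence $\rho(v_j)=q^2u_j\in(A_{j-4},A_{j-2})$, and Lemma \ref{order} gives (c).

Let $j=2$. If $\kappa\leq t$, then $\max\{A_1,B_3\}<v_2\leq1$, which gives (d). If $\kappa>t$, then $v_2>1$ and $q>q_2$. At the base for which $\kappa=t$ we have $h=q^2\sigma=B_1$, and at $q_f$ we have $h=A_1$. Our $q$ lies between these two bases, so $A_1<h<B_1$ by Lemma \ref{mono}. Thus $\rho(v_2)=q^2\bar v_2=h$, and (e) holds.
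\end{proof}

The bases which need individual treatment are collected in Table \ref{tab}.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rlccrrrc}
\hline
 & Equation & $\tilde q$ & $k$ & Lower & $\rho(v_k)$ & Upper & $1-\theta$\\
\hline
1 & $\kappa=t-t^4$ & 1.720045 & $1,3$ & $B_9=.2461$ & $q^2v_3=.2469$ & $B_8=.2516$ & .706\\
2 & $\kappa=t-t^5$ & 1.728244 & $1,3$ & $B_3=.4523$ & $q^2v_3=.4769$ & $B_2=.5934$ & .772\\
3 & $\theta=t^2+t^3$ & 1.685137 & 3 & $B_4=.2786$ & $q^2v_3=.3472$ & $B_3=.3635$ & .439\\
4 & $\theta=2t^3$ & 1.706314 & 3 & $A_1=.4139$ & $q^6v_3=.5359$ & $B_2=.5487$ & .597\\
5 & $\theta=t^3+t^4$ & 1.717830 & 3 & $B_3=.4304$ & $q^4v_3=.5522$ & $B_2=.5720$ & .688\\
6 & $\theta=t^3+t^4$ & 1.717830 & 4 & $B_2=.5720$ & $q^2v_4=.6089$ & $A_2=.6611$ & .688\\
7 & $\theta=t^3$ & 1.732514 & 2 & $A_4=.8890$ & $v_2=.9332$ & $A_5=.9359$ & \\
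8 & $\theta=2t^4$ & 1.728694 & 4 & $A_1=.4215$ & $q^2v_4=.4453$ & $B_3=.4533$ & .776\\
9 & $\theta=t^4+t^5$ & 1.734691 & 4 & $B_5=.3381$ & $q^2v_4=.3498$ & $B_4=.3849$ & .826\\
10 & $\theta=t^4$ & 1.742433 & 2 & $A_2=.6706$ & $q^2\bar v_2=.7648$ & $A_3=.8110$ & .892\\
11 & $q\kappa=B_1$ & 1.722084 & 1 & $B_6=.2818$ & $v_1=.3028$ & $B_5=.3095$ & \\
12 & $h=A_3$ & 1.740635 & 3 & $A_3=.8104$ & $q^2v_3=.8516$ & $B_1=.8637$ & .876\\
13 & $h=B_3$ & 1.752236 & 3 & $B_5=.3786$ & $v_3=.4017$ & $B_4=.4242$ & \\
14 & $q^2u_5=B_3$ & 1.750914 & 3 & $B_5=.3756$ & $v_3=.3876$ & $B_4=.4212$ & \\
15 & $q^2u_6=A_3$ & 1.747098 & 3 & $B_6=.3404$ & $v_3=.3474$ & $B_5=.3667$ & \\
16 & $q^2u_6=B_1$ & 1.743700 & 1 & $A_5=.9380$ & $v_1=.9495$ & $A_6=.9644$ & \\
17 & $q^2u_7=B_1$ & 1.750914 & 1 & $B_5=.3756$ & $q^2\bar v_1=.3877$ & $B_4=.4212$ & .965\\
18 & $q^2u_7=A_4$ & 1.750485 & 4 & $A_2=.6737$ & $q^6v_4=.7505$ & $A_3=.8136$ & .961\\
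\hline
\end{tabular}
\medskip
\caption{Rounded values at $q=\tilde q$. In each row $\rho(v_k)$ falls between two consecutive elements of $V$. The last column is filled in where \eqref{rule} requires it.}\label{tab}
\end{table}

\begin{lemma}\label{table lemma}
If $q\in\Lambda$ satisfies the equation in a row of Table \ref{tab}, then each vertex $k$ named in that row is dead.
\end{lemma}

\begin{proof}
By Lemma \ref{mono} and \eqref{uAB}, each equation has at most one solution in $[G,q_f]$. A sign check at $\tilde q\pm10^{-5}$ shows that the solution lies within $10^{-5}$ of $\tilde q$.

Consider the differences between the expression in the column $\rho(v_k)$ and the entries Lower, Upper and $1-\theta$. At $\tilde q$ they exceed $0.0025$ in modulus ($0.0007$ in row 1). Within $10^{-5}$ of $\tilde q$ their derivatives are less than $200$ in modulus ($30$ in row 1). So they have the same signs at $q$ as at $\tilde q$. By \eqref{rule} the expression does equal $\rho(v_k)$; in rows 1 and 2 recall that $v_1=q^2v_3$. By Lemma \ref{order} it is not in $V$.
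\end{proof}

\begin{lemma}\label{YtoX}
Let $q\in\Lambda$ and suppose $\Gamma_q$ has no loop. If $j\to k$ with $j\in Y$ and $k\in X$, then $k$ is dead.
\end{lemma}

\begin{proof}
We go through Lemma \ref{edges}. Rows 14--18 of Table \ref{tab} cover (c), rows 12 and 13 cover (e), and row 11 covers $q\kappa=B_1$. Since $\theta<t$, we cannot have $k=1$ in (a). What remains is (b) with $k=1$, (d) with $q\kappa\in\{A_3,A_4\}$, and (a) with $k\in\{3,4\}$. This gives three cases, in each of which $3\leq m\leq\infty$.

\smallskip
\textit{Case 1: $\kappa=t-t^m$, and either $k=1$ or $(m,k)\in\{(4,3),(5,4)\}$.} Here
\begin{equation}\label{gamma}
v_2=A_{m-1},\qquad \mu=q^2v_4=q^2-1-q^2\kappa=B_{m-2}.
\end{equation}
So $m=3$ would give a loop at $2$, and $m=6$ a loop at $4$. Row 1 covers $m=4$. If $m=5$, then $4\to3$ by \eqref{gamma}, and row 2 shows that $1$, $3$ and $4$ are all dead.

Let $m\geq7$. Since $\kappa<t-t^7$ at $1.735$ and $\kappa>t$ at $1.739$, Lemma \ref{mono} gives $1.735<q<1.739$. On this interval
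\[
0.789<2q^2-q^3<0.798,\qquad t^4<0.111,\qquad A_2<0.670,\qquad A_3>0.808.
\]
Therefore $v_1=2q^2-q^3-t^{m-3}$ lies in $(A_2,A_3)$, and $1$ is dead.

\smallskip
\textit{Case 2: $\theta=t^3+t^m$ and $k=3$.} Rows 4 and 5 cover $m=3,4$, and $m=5$ would give a loop at $5$. Let $m\geq6$. Then $\theta<t^2$, so $q>q_2$ and $B_2<A_2<1-\theta$. By \eqref{v1},
\[
q^2v_3=B_2-(q^3-q)t^m,\qquad (q^3-q)t^m\leq t^3-t^5<t^2-t^3,
\]
where the last inequality is equivalent to $t+t^2<1$. For finite $m$ it follows that $\rho(v_3)\in(B_3,B_2)$, so $3$ is dead. For $m=\infty$ we get $3\to2$, and $2$ is dead by row 7.

\smallskip
\textit{Case 3: $\theta=t^4+t^m$ and $k=4$.} Rows 6, 8 and 9 cover $m=3,4,5$, and $m=6$ would give a loop at $6$. Let $m\geq7$. Then $\theta<t^3$, so $q>q_2$ and $A_3<1-\theta$. By \eqref{u234},
\[
q^4v_4=A_2+(q^4-q^2)t^m,\qquad (q^4-q^2)t^m\leq t^3-t^5<t^2-t^3.
\]
For finite $m$ it follows that $\rho(v_4)\in(A_2,A_3)$, so $4$ is dead. For $m=\infty$ we get $4\to2$, and $2$ is dead by row 10.
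\end{proof}

\begin{lemma}\label{inY}
Let $q\in\Lambda$ and suppose $\Gamma_q$ has no loop. Then no infinite path stays in $Y$.
\end{lemma}

\begin{proof}
Suppose first that such a path visits $2$ twice. Then $2\to k$ and $j\to2$ for some $j,k\geq5$. By Lemma \ref{edges}(d), $\kappa=t-t^{k+1}$. Comparison with row 2 of Table \ref{tab} gives $q>1.728$, so $\sigma>\frac14$ and $\theta<t^2<\kappa$. The edge $j\to2$ must therefore be of type (c), with $j=5$ and $A_1+\mu\leq A_2$. This gives $\mu\leq t-t^2\leq\frac14$. But \eqref{gamma} gives $\mu=B_{k-1}\geq\sigma>\frac14$, a contradiction.

After removing an initial segment, we may thus assume that the path is $j_1\to j_2\to\cdots$ with all $j_i\geq5$. Each of its edges is of type (a), or is an edge $j\to j-3$ of type (c). In the latter case $(q+1)\theta=t^{j-3}$. The next edge would then require $\theta\geq t^{j-5}$ or $(q+1)\theta=t^{j-6}$, and both are impossible. So all the edges are of type (a), and the numbers $x_i=t^{j_i}$ satisfy
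\[
x_{i+1}=\theta-q^2x_i.
\]
A bounded orbit of an expanding affine map is constant. Hence $j_1=j_2$, and we have a loop.
\end{proof}

\begin{lemma}\label{inX}
Let $q\in\Lambda$ and suppose $\Gamma_q$ has no loop. Then no infinite path stays in $X$.
\end{lemma}

\begin{proof}
Otherwise $X$ contains a cycle of length two or three. If $3$ lies on the cycle, then $v_3<\sigma$, for otherwise \eqref{v3} would make the successor of $3$ at least $5$. In that case $\rho(v_1)=\rho(v_3)$, so $1$ and $3$ have the same successor and cannot both lie on the cycle. The cycle is therefore $4\to k\to4$ with $k\in\{1,3\}$, and for either value of $k$ we have $1\to4$. Put $w=\rho(v_4)$, so that $w\in\{A_1,B_1,A_3,B_3\}$.

Suppose $\theta\geq t^2$. Then $w=u_4=A_2-\kappa<A_1$, because $\kappa>\frac14\geq t-t^2$. Hence $w=B_3$, so $k=3$ and $\theta=t^2+t^3$. This contradicts row 3 of Table \ref{tab}.

Suppose $\theta<t^2$. Then $q>q_2$ and $u_4<\sigma$, so $w=q^{2l}\mu$ for some $l\geq0$. We claim that $\mu<t$. If $l\geq1$, then $\mu<\sigma<t$. If $l=0$, then $w=\mu=(q^2-1)\theta<A_2$, which forces $\mu\leq B_3<t^2+t^3<t$.

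By \eqref{v1} it follows that $\bar v_1=q\mu<1$. The edge $1\to4$ then says that $q^{2l'+1}\mu\in\{A_4,B_4\}$ for some $l'\geq0$. So $w$ is an odd power of $q$ times $A_4$ or $B_4$. Since $q^3\sigma>1$ for $q>q_2$, we have $B_4<w<A_4<q^3B_4$, which leaves only $w=qB_4$ and $w=tA_4$. Using $t<0.585$ and $\sigma<t^2$ we find
\[
B_3<qB_4<t+t^3<A_3,\qquad B_3<B_3+(t^2-t^5)\theta=tA_4<t<A_3.
\]
Thus $B_3<w<A_3$. This is impossible, because $A_1<B_3<A_3<B_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loop prop}]
Suppose $\Gamma_q$ has an infinite path and no loop. By Lemma \ref{inX} the path visits $Y$. By Lemma \ref{YtoX} it then stays in $Y$, contrary to Lemma \ref{inY}.
\end{proof}

\begin{remark}
Longer cycles do occur alongside loops. If $q=\alpha_6$, that is, $\theta=t^4+t^6$, then $u_8=B_4$ and $q^2u_4=B_8$. So $\Gamma_q$ contains the cycle $4\to8\to4$ as well as a loop at $6$.
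\end{remark}

\subsection{Proof that the list is complete}
We first rewrite the equations of Theorem \ref{main}. Besides \eqref{u} and \eqref{u234} we use the factorisations
\begin{gather*}
\kappa=(q-1)(q^3-2q-1),\qquad h=q^3(q-1)(2+2q-q^3),\\
B_1=q(q-1)(1-t^2),\qquad q^2B_2=(q-1)(q^3-q-1).
\end{gather*}
They show that on $(G,q_f)$ the defining equations are equivalent to the following ones:
\begin{equation}\label{dict}
\begin{array}{lll}
\alpha_n:\ u_n=B_n, & \beta_n:\ q^{2n+1}u_4=A_1,\quad & \gamma_n:\ q^{2n+1}u_4=B_1,\\[3pt]
\delta_n:\ q^{2n}u_4=B_4,\quad & \lambda_n:\ (-q)^nu_3=A_1, & \nu_n:\ (-q)^nu_3=B_3,\\[3pt]
s_2:\ q\kappa=B_2, & s_3:\ q\kappa=A_2, & s_4:\ -q^3u_3=A_3,\\[3pt]
s_5:\ h=A_2, & s_6:\ h=B_2. &
\end{array}
\end{equation}
By Lemma \ref{mono} each has at most one root in $(G,q_f)$. The equation for $s_1$ has only one positive root.

Let $q\in\Bc\cap(G,q_f)$. If $q\notin\Lambda$, then $q\in\{\alpha_3,s_1,\lambda_2\}$ by Theorem \ref{known}. If $q\in\Lambda$, then by Propositions \ref{criterion} and \ref{loop prop} there is a loop at some vertex $j$. We consider the possible $j$ in turn.

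\smallskip
\textit{A loop at $j\geq5$.} Only Lemma \ref{edges}(a) allows $k=j$, and $j$ is finite because $\theta>0$. So $q=\alpha_j$.

\smallskip
\textit{A loop at $4$.} Here $q^{2l}u_4\in\{A_4,B_4\}$ for some $l\geq0$. The value $B_4$ gives $q=\alpha_4$ if $l=0$, and $q=\delta_l$ if $l\geq1$. The value $A_4$ requires $l\geq1$, since $u_4<A_2$. By \eqref{u234} it gives $q^{2l+2}\theta=q^2+1$, so $q=\alpha_{2l+2}$.

\smallskip
\textit{A loop at $3$.} By \eqref{v3} we have $\rho(v_3)=q^{2l}v_3$ with $l\geq1$, and this equals $(-q)^nu_3$ for some $n\geq2$. The value $B_3$ gives $q=\nu_n$. The value $A_3$ requires $\theta<t^3$, by \eqref{rule} and \eqref{test}. Then $q>q_2$, and \eqref{v1} gives $q^2v_3>B_2>\sigma$. So $l=1$ and $q=s_4$.

\smallskip
\textit{A loop at $2$.} By Lemma \ref{edges}, $q\in\{s_2,s_3,s_5,s_6\}$.

\smallskip
\textit{A loop at $1$.} If $q<q_2$, then $v_1<q^2\sigma$, and so $\rho(v_1)<q^2\sigma=\sigma+\kappa<B_1$. Hence $q^{2l}v_1=A_1$ for some $l\geq0$, and $q=\lambda_{2l+2}$.

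Let $q>q_2$. If $v_1>1$, then by \eqref{v1} we have $q^{2l+3}u_4\in\{A_1,B_1\}$ for some $l\geq1$, so $q$ is $\beta_{l+1}$ or $\gamma_{l+1}$. If $v_1\leq1$, then $\rho(v_1)=q^{2l}v_1$ for some $l\geq0$. The value $A_1$ gives $q=\lambda_{2l+3}$. The value $B_1$ with $l=0$ gives $\bar v_1=A_1$, so $q=\beta_1$. The value $B_1$ with $l\geq1$ would require $A_3<B_1<1-\theta$, hence $\theta<t^3$. Then \eqref{v1} would give $v_1>\sigma$, contradicting $l\geq1$.

\smallskip
In every case $q$ is one of the roots in Theorem \ref{main}.

\subsection{Proof that every listed base belongs to $\Bc$}
Theorem \ref{known} covers $G$, $\alpha_3$, $s_1$, $\lambda_2$ and $q_f$. For each remaining equation in \eqref{dict} we find a root in $\Lambda$ at which $\Gamma_q$ has a loop. Proposition \ref{criterion} then shows that this root lies in $\Bc$.

\smallskip
\textit{The bases $\alpha_n$, $n\geq4$.} The function $u_n-B_n=\theta-t^{n-2}-t^n$ is positive at $q_\omega$, where $\theta=t$, and negative at $q_f$, where $\theta=0$. It does not vanish at $q_2$, where $t^3+t^5<\theta<t^2+t^4$. So it has a root in $\Lambda$, and there $n\to n$.

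\smallskip
\textit{The bases $\lambda_n$, $n\geq3$, and $\nu_n$, $n\geq2$.} The equations are $(-1)^nu_3=t^nW$, with $W=A_1$ and $W=B_3$ respectively. We have $u_3=0$ at $q_2$. If $n$ is even, then $u_3=t^2A_1>t^nW$ at $q_\omega$, so there is a root in $(q_\omega,q_2)$. If $n$ is odd, then $-u_3=t-t^2>t^3>t^nW$ at $q_f$, so there is a root in $(q_2,q_f)$. At this root we have, respectively, $q^{2l}v_1=A_1$ or $q^{2l}v_3=B_3$ for some $l\geq0$. By \eqref{rule} and \eqref{test} there is a loop at $1$ or at $3$.

\smallskip
\textit{The bases $\beta_n$, $\gamma_n$ and $\delta_n$.} The equations say that $u_4$ equals $t^{2n+1}A_1$, $t^{2n+1}B_1$ or $t^{2n}B_4$. At $q_2$ these three numbers are less than $t^3$, whereas $u_4=t-t^2>t^3$. At $q_f$ we have $u_4=0$. So each equation has a root in $(q_2,q_f)$.

At $\delta_n$ we have $q^{2n}v_4=B_4$, which gives a loop at $4$. At $\beta_n$ we have $q^{2n-2}\bar v_1=A_1$, which gives a loop at $1$. At $\gamma_n$ we have $q^{2n-2}\bar v_1=B_1$, which gives a loop at $1$ provided that $\kappa>t$. Here $u_4<t^5$ and $t<0.585$, so indeed
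\[
\kappa=1-t^2-u_4>1-t^2-t^5>t.
\]

\smallskip
\textit{The bases $s_2,\ldots,s_6$.} Sign checks locate the roots at the values given in Theorem \ref{main}, all of which lie in $\Lambda$. At $s_2$ and $s_3$ we have $v_2\in\{A_2,B_2\}$, so there is a loop at $2$. The other three roots exceed the base in row 7 of Table \ref{tab}, so they satisfy $\theta<t^3$ and $B_2<A_2<A_3<1-\theta$. By \eqref{rule}, the equation $q^2v_3=A_3$ gives a loop at $3$ for $s_4$, and $q^2\bar v_2\in\{A_2,B_2\}$ gives a loop at $2$ for $s_5$ and $s_6$.

\smallskip
This completes the proof of Theorem \ref{main}.\qed

\section{General results}\label{general}

\subsection{The $n$th smallest element of $\Bc$}
Theorem \ref{main} identifies the $n$th smallest element of $\Bc$ for every $n$.

\begin{thm}
The elements of $\Bc\cap(1,q_2)$, in increasing order, are
\[
G,\ \alpha_3,\ s_1,\ \lambda_2,\ \nu_2,\ s_2,\ \alpha_4,\ \lambda_4,\ \nu_4,\ s_3,\ \lambda_6,\ \nu_6,\ \lambda_8,\ \nu_8,\ \lambda_{10},\ \nu_{10},\ \ldots
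\]
Moreover, $\Bc$ accumulates at $q_2$ from both sides.
\end{thm}

\begin{proof}
The last part of Section \ref{proof} shows that these are exactly the listed bases below $q_2$. On $[q_\omega,q_2)$ we have $A_1>B_3>\sigma\geq t^2A_1$. By Lemma \ref{mono} and \eqref{dict}, it follows that $\lambda_n<\nu_n<\lambda_{n+2}$ for even $n$. The positions of the other terms are given by the values
\[
\nu_2\approx1.6840,\quad\alpha_4\approx1.6978,\quad\lambda_4\approx1.7007,\quad\nu_4\approx1.7011,\quad\lambda_6\approx1.7073.
\]
Finally, $|f(\lambda_n)|\leq G^{-n}$, so $\lambda_n\to q_2$. The even terms lie below $q_2$ and the odd terms above it.
\end{proof}

Accumulation from above was already shown in \cite{Sid}.

\subsection{Arithmetic of the bases}
Sidorov \cite[Theorem 2.1]{Sid} proved that the elements of $\Bc$ below the Komornik--Loreti constant $1.78723\ldots$ are algebraic. Up to $q_f$ more is true.

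\begin{prop}\label{units}
Every element of $\Bc\cap(1,q_f]$ is an algebraic unit.
\end{prop}

\begin{proof}
Moving all terms of an equation in Theorem \ref{main} to one side gives an integer polynomial whose leading and constant coefficients are $\pm1$. The same holds for the equations defining $G$ and $q_f$.
\end{proof}

\section{Open questions}\label{questions}
We end with three questions suggested by Theorem \ref{main}.
\begin{itemize}
\item For $q>q_f$ there are unique expansions ending in $(0011)^\infty$, so Lemma \ref{unique} fails and $\Gamma_q$ has to be enlarged. Does an analogue of Proposition \ref{loop prop} hold for $q\notin\mathcal B_2$ slightly larger than $q_f$?
\item Does Proposition \ref{units} remain true up to the Komornik--Loreti constant?
\item In which of the bases of Theorem \ref{main} does the number $1$ have exactly $\aleph_0$ expansions? By \cite{ZWLB}, the two smallest such bases are $G$ and $\lambda_2$.
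\end{itemize}

\end{document}
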